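\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\holink}{\operatorname{holink}}

\title{\textbf{Deformation Retractions of Cellular Stratified Spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tamaki associated with a cylindrically normal cellular stratified space $X$ a topological category $C(X)$ and a map $BC(X)\to X$, and used polyhedral structures to deform $X$ onto the image. We determine exactly when $BC(X)$ embeds in this way as a strong deformation retract: the morphism spaces of $C(X)$ must be compact and locally contractible, and nothing else is needed.

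For compact morphism spaces, we also prove that the map is always a shape equivalence, and that it is a stratum-preserving homotopy equivalence if and only if the morphism spaces have the homotopy types of CW complexes. For noncompact locally contractible morphism spaces, it is a homotopy equivalence under an equicontinuity condition which cannot be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}

Complements of hyperplane arrangements and configuration spaces of graphs can be cut into open cells, but parts of the boundaries of these cells are missing. The theory of cellular stratified spaces was made for such decompositions. Its basic task is to recover a space from the incidences among its cells.

\subsection{Models Built from Face Categories}

In a cylindrically normal cellular stratified space $X$, the ways in which a cell $e_\mu$ occurs in the boundary of a cell $e_\lambda$ form a space $P_{\mu,\lambda}$, called a \emph{parameter space}. These are the morphism spaces of the \emph{face category} $C(X)$. Tamaki \cite{T} constructed a continuous injection
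\[
 i_X:BC(X)\longrightarrow X
\]
which generalizes the barycentric subdivision of a regular cell complex.

\begin{problem}\label{problem}
For which $X$ does $i_X$ embed $BC(X)$ as a strong deformation retract? How much of the homotopy type of $X$ does it capture otherwise?
\end{problem}

Three sufficient conditions appear in the literature.

\begin{example}
For totally normal $X$, the parameter spaces are finite sets. A deformation retraction was constructed by Furuse, Mukouyama, and Tamaki \cite[Theorem 2.50]{FMT}. This case includes Salvetti's model \cite{Sal} for the complement of a complexified arrangement.
\end{example}

\begin{example}
If all cells are closed, then $i_X$ is a homeomorphism \cite[Theorem 1.7]{T}. The resulting correspondence between complexes and categories was developed by Tamaki and Tanaka \cite{TT}.
\end{example}

\begin{example}
The main deformation theorem of \cite{T}, Theorem 1.8 there, concerns \emph{polyhedral} spaces. Their parameter spaces are polyhedra, the closures of the domains of their cells are polyhedral complexes, and their structure maps are PL.
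\end{example}

There is a parallel question for the flow categories of Cohen, Jones, and Segal. Calle and Liu \cite{CL} showed that the flow category of a Morse function recovers the homotopy type of the closed manifold when the compactified moduli spaces are locally contractible, and that it may fail to do so otherwise.

\subsection{Statements of Results}

Let $X$ be a CW cylindrically normal cellular stratified space, with any number of cells. We also allow stellar stratified spaces whose cells have locally contractible domains. This condition is automatic in the cellular case.

Our first theorem settles the first half of Problem \ref{problem}.

\begin{theorem}[Theorem \ref{retract}]\label{main1}
The map $i_X$ embeds $BC(X)$ as a strong deformation retract of $X$ if and only if all parameter spaces are compact and locally contractible. In this case the deformation can be chosen so that no point leaves its open cell.
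\end{theorem}

No PL structure is needed, and the answer depends only on the category $C(X)$. An equivariant version is given in Proposition \ref{equivariant}.

\begin{remark}
Compactness of the parameter spaces is not among the hypotheses of Theorems 1.7 and 1.8 of \cite{T}. It has to be added to both; see Example \ref{arc}. The naturality asserted in the latter theorem is discussed in Remark \ref{naturality}.
\end{remark}

When local contractibility is dropped, two weaker conclusions remain.

\begin{theorem}[Theorems \ref{shape} and \ref{stratified}]\label{main2}
Suppose that all parameter spaces are compact.
\begin{enumerate}
\item The map $i_X$ is a shape equivalence. That is, $i_X^*:[X,T]\to[BC(X),T]$ is bijective for every CW complex $T$.
\item It is a stratum-preserving homotopy equivalence if and only if every parameter space has the homotopy type of a CW complex.
\end{enumerate}
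\end{theorem}

One might hope that $i_X$ is always a homotopy equivalence. Example \ref{twocells} shows that this is false, even with two cells and a compact parameter space. For noncompact parameter spaces we have a sufficient condition, which we do not claim to be necessary.

\begin{theorem}[Theorem \ref{noncompact}]\label{main3}
If the parameter spaces are locally contractible and the cylindrical structure is equicontinuous,\footnote{Definition \ref{equicontinuous}.} then $i_X$ is a homotopy equivalence.
\end{theorem}

Without equicontinuity this fails even when all parameter spaces are disjoint unions of points and open intervals (Example \ref{hyperbola}).

As in \cite{FMT,T}, we work one cell at a time. The PL constructions of those papers are replaced by extension theorems for absolute retracts. Part 2 of Theorem \ref{main2} also uses theorems of Miller \cite{Mi} and Hughes \cite{Hug} on Quinn's homotopically stratified spaces \cite{Q}.

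\subsection{Organization}

\begin{itemize}
\item \S\ref{sec:cyl} recalls cylindrical structures and the map $i_X$, and proves the continuity lemma on which our inductions rest.
\item \S\ref{sec:retract} contains the proof of Theorem \ref{main1}.
\item \S\ref{sec:homotopy} contains the proofs of Theorems \ref{main2} and \ref{main3}.
\item The examples in \S\ref{sec:examples} separate the various hypotheses.
\item The results we quote are stated in Appendices \ref{app:anr} and \ref{app:strat}.
\end{itemize}

\section{Cylindrical Structures and Face Categories}\label{sec:cyl}

\subsection{Cylindrical Structures}

Put $I=[0,1]$ and write $s\cdot x$ for multiplication by a scalar. An \emph{aster} is a nonempty subset $D$ of a unit disk $D^d$ with $s\cdot D\subset D$ for all $s\in I$. We set $\partial D=D\cap S^{d-1}$ and $\Int D=D\setminus\partial D$.

We need only the following part of the definition of a CW cylindrically normal stellar stratified space \cite[\S2 and Definition 4.1]{T}.
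\begin{enumerate}
\item[(C1)] $X$ is a Hausdorff space partitioned into cells $e_\lambda$ indexed by a poset $\Lambda$. Each $\Lambda_{<\lambda}$ is finite, $\overline{e_\lambda}=\bigcup_{\mu\le\lambda}e_\mu$, and $X$ has the weak topology with respect to these closures.
\item[(C2)] For each $\lambda$ there are an aster $D_\lambda$ and a quotient map $\varphi_\lambda:D_\lambda\to\overline{e_\lambda}$ which restricts to a homeomorphism $\Int D_\lambda\to e_\lambda$.
\item[(C3)] For $\mu<\lambda$ there are a space $P_{\mu,\lambda}$ and a continuous map
\[
 b_{\mu,\lambda}:P_{\mu,\lambda}\times D_\mu\longrightarrow\partial D_\lambda,\qquad (p,x)\longmapsto px,
\]
with $\varphi_\lambda(px)=\varphi_\mu(x)$. It is an embedding on $P_{\mu,\lambda}\times\Int D_\mu$, and the images of these embeddings cover $\partial D_\lambda$.
\item[(C4)] There are continuous associative compositions $P_{\mu,\lambda}\times P_{\nu,\mu}\to P_{\nu,\lambda}$, written $(p,q)\mapsto pq$, with $(pq)x=p(qx)$.
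\end{enumerate}
The space $X$ is \emph{cellular} if each $D_\lambda$ contains the whole open disk. Then $D_\lambda$ is convex.

\emph{Throughout, $X$ satisfies (C1)--(C4) and each $D_\lambda$ is locally contractible.} Thus $D_\lambda$ is an AR and $e_\lambda$ is an ANR, by Appendix \ref{app:anr}.

Let $P_{\lambda,\lambda}$ be a point, acting as the identity. Every point of $D_\lambda$ has a unique expression $px$ with $\mu\le\lambda$, $p\in P_{\mu,\lambda}$, and $x\in\Int D_\mu$. Let $0_\mu$ be the origin of $D_\mu$ and put $v_\mu=\varphi_\mu(0_\mu)$. Then $p\mapsto p0_\mu$ identifies $P_{\mu,\lambda}$ with $\varphi_\lambda^{-1}(v_\mu)$. In particular, parameter spaces are subsets of Euclidean spaces.

For a lower set $\Gamma\subset\Lambda$, the union $X_\Gamma$ of its cells is closed and again satisfies (C1)--(C4). We write $\partial e_\lambda=\overline{e_\lambda}\setminus e_\lambda$. Induction on $\lambda$ means induction on the cardinality of $\Lambda_{<\lambda}$.

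\begin{lemma}\label{sequence}
Suppose that $p_nx_n\to y$ in $D_\lambda$, where $p_n\in P_{\mu,\lambda}$ and $x_n\in\Int D_\mu$. Then a subsequence of $(x_n)$ converges to a point $x\in D_\mu$ with $\varphi_\mu(x)=\varphi_\lambda(y)$.
\end{lemma}

\begin{proof}
We have $\varphi_\mu(x_n)\to\varphi_\lambda(y)$ in $\overline{e_\mu}$. If the limit is in $e_\mu$, use (C2). Suppose it is in $\partial e_\mu$ and no subsequence converges. Then $\{x_n\}$ is a closed $\varphi_\mu$-saturated subset of $D_\mu$. Its image is closed and misses the limit, a contradiction. The last equality holds because $X$ is Hausdorff.
\end{proof}

\begin{corollary}\label{perfect}
If the parameter spaces are compact, then $\varphi_\lambda$ and $b_{\mu,\lambda}$ are perfect, i.e.\ closed with compact fibers, and $X_\Gamma$ is metrizable for every finite lower set $\Gamma$.
\end{corollary}

\begin{proof}
The fibers of $\varphi_\lambda$ are parameter spaces. Since $\varphi_\lambda$ is a quotient map, it suffices to show that the saturation of a closed set $F\subset D_\lambda$ is closed. Let $y_n\to y$ and $\varphi_\lambda(y_n)=\varphi_\lambda(y'_n)$ with $y'_n\in F$. After passing to a subsequence, $y_n=p_nx_n$ and $y'_n=p'_nx_n$ with $x_n\in\Int D_\mu$ for one $\mu\le\lambda$. We may also assume that $p'_n\to p'$ and that $x_n\to x$ as in Lemma \ref{sequence}. Then $p'x$ belongs to $F$ and has the same image as $y$.

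The map $b_{\mu,\lambda}$ is perfect because $\varphi_\lambda\circ b_{\mu,\lambda}=\varphi_\mu\circ\mathrm{pr}_2$ is. Finally $X_\Gamma$ is a perfect image of the metrizable space $\coprod_{\lambda\in\Gamma}D_\lambda$, hence is metrizable \cite[\S3.7, \S4.4]{E}.
\end{proof}

\subsection{Cylindrical Maps}

\begin{definition}\label{equicontinuous}
We call $X$ \emph{equicontinuous} if, for all $\mu<\lambda$, the family of maps $x\mapsto px$, $p\in P_{\mu,\lambda}$, is equicontinuous at each point of $D_\mu$ for the Euclidean metrics.
\end{definition}

This holds when the parameter spaces are compact. More generally, it holds when each $b_{\mu,\lambda}$ extends to a continuous map from $\overline P\times D_\mu$ to the ambient disk, for some compactification $\overline P$ of $P_{\mu,\lambda}$.

\begin{definition}
For a subset $S\subset X\times I$, put $S_\lambda=(\varphi_\lambda\times1)^{-1}(S)$. A \emph{cylindrical map} on $S$ is a family of continuous maps $F_\lambda:S_\lambda\to D_\lambda$ satisfying
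\begin{equation}\label{natural}
 F_\lambda(px,t)=pF_\mu(x,t)\qquad (p\in P_{\mu,\lambda},\ (x,t)\in S_\mu).
\end{equation}
It is \emph{stratum-preserving} if $F_\lambda(x,t)\in\Int D_\lambda$ whenever $x\in\Int D_\lambda$.
\end{definition}

Since $\coprod_\lambda D_\lambda\times I\to X\times I$ is a quotient map, a cylindrical map on $X\times I$ induces a homotopy $X\times I\to X$. The boundary $\partial D_\lambda$, however, carries the subspace topology. The next lemma shows that maps can nevertheless be glued on it.

\begin{lemma}\label{gluing}
Suppose that $X$ is equicontinuous, $\Gamma$ is a lower set, and $S\subset X_\Gamma\times I$. Any family of continuous maps $F_\mu:S_\mu\to D_\mu$, $\mu\in\Gamma$, satisfying \eqref{natural} for indices in $\Gamma$ extends uniquely to a cylindrical map on $S$.
\end{lemma}

\begin{proof}
For $\lambda\notin\Gamma$, define $F_\lambda$ by \eqref{natural} with $x\in\Int D_\mu$. By (C4), the identity then holds for all $x$.

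Let $(y_n,t_n)\to(y,t)$ in $S_\lambda$. It suffices to find a subsequence along which $F_\lambda(y_n,t_n)\to F_\lambda(y,t)$. By Lemma \ref{sequence}, we may assume that $y_n=p_nx_n$ and $x_n\to x$ in $D_\mu$, where $\mu\in\Gamma$ and $\varphi_\mu(x)=\varphi_\lambda(y)$. In particular $(x,t)\in S_\mu$, and we can write $x=qw$ and $y=rw$ with the same $w\in\Int D_\nu$.

Equicontinuity at $x$ gives $|p_nx_n-p_nx|\to0$. Hence $(p_nq)w\to rw$, and so $p_nq\to r$ by (C3). Equicontinuity at $F_\mu(x,t)$ shows that the distance from $F_\lambda(y_n,t_n)=p_nF_\mu(x_n,t_n)$ to
\[
 p_nF_\mu(x,t)=(p_nq)F_\nu(w,t)
\]
tends to zero. The right hand side converges to $rF_\nu(w,t)=F_\lambda(y,t)$.
\end{proof}

\subsection{The Barycentric Subdivision}

For a chain $\bm e=(\lambda_0<\dots<\lambda_k)$, put $P_{\bm e}=P_{\lambda_{k-1},\lambda_k}\times\dots\times P_{\lambda_0,\lambda_1}$. The classifying space $BC(X)$ is the quotient of $\coprod_{\bm e}P_{\bm e}\times\Delta^k$ by the face relations, which delete $\lambda_j$ when $t_j=0$. Following \cite[\S5.2]{T}, define continuous maps $z_{\bm e}:P_{\bm e}\times\Delta^k\to D_{\lambda_k}$ recursively. Put $z_{\bm e}=0$ where $t_k=1$, and otherwise
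\[
 z_{\bm e}(p_k,\dots,p_1;\bm t)=(1-t_k)\cdot\Bigl(p_k\,z_{(\lambda_0<\dots<\lambda_{k-1})}\bigl(p_{k-1},\dots,p_1;\tfrac{t_0}{1-t_k},\dots,\tfrac{t_{k-1}}{1-t_k}\bigr)\Bigr).
\]
Then $i_X[\bm p;\bm t]=\varphi_{\lambda_k}z_{\bm e}(\bm p;\bm t)$. Put
\[
 Y=i_X(BC(X)),\qquad K_\lambda=\varphi_\lambda^{-1}(Y),\qquad L_\lambda=K_\lambda\cap\partial D_\lambda.
\]
The recursion gives
\[
 L_\lambda=\bigcup_{\mu<\lambda}b_{\mu,\lambda}(P_{\mu,\lambda}\times K_\mu),\qquad K_\lambda=\{0\}\cup I\cdot L_\lambda .
\]
Thus $K_\lambda$ is an aster, and is the union of the images of the $z_{\bm e}$ with $\lambda_k=\lambda$. Each $x\in K_\lambda$ has a unique \emph{normal form} $z_{\bm e}(\bm p;\bm t)$ with $\lambda_k=\lambda$ and $t_0,\dots,t_{k-1}>0$. Indeed $t_k=1-|x|$, and for $x\ne0$ the point $x/|x|$ determines $\lambda_{k-1}$, $p_k$, and an interior point of $K_{\lambda_{k-1}}$. In particular $i_X$ is injective.

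We use the customary coordinates on a classifying space. For $[\bm p;\bm t]$, put $t_{\lambda_j}=t_j$, put $t_\alpha=0$ for $\alpha\notin\bm e$, and put
\[
 \theta_{\lambda_i,\lambda_j}=p_j\cdots p_{i+1}\in P_{\lambda_i,\lambda_j}.
\]
The function $t_\alpha$ is continuous on $BC(X)$, and $\theta_{\alpha,\beta}$ is well defined and continuous on the open set $\{t_\alpha t_\beta>0\}$. A point is mapped into $e_\lambda$ exactly when $\lambda$ is the largest index with $t_\lambda>0$.

\begin{proposition}\label{embedding}
The map $i_X$ is an embedding if and only if all parameter spaces are compact. In this case $Y$ is closed. If $X$ is cellular and $Y$ is closed, then all parameter spaces are compact.
\end{proposition}

\begin{proof}
If the parameter spaces are compact, so is each $i_X^{-1}(\overline{e_\lambda})$. The image of a closed set therefore meets each $\overline{e_\lambda}$ in a compact set, and $i_X$ is a closed injection.

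Suppose that a sequence $p_n\in P_{\mu,\lambda}$ has no convergent subsequence. Let $Q\subset BC(X)$ consist of the points $[p_n;\frac1n,1-\frac1n]$, $n\ge2$. The preimages of these points in any $P_{\bm e}\times\Delta^k$ are closed. They form a locally finite family, since the composite morphism from $\mu$ to $\lambda$ equals $p_n$ on the $n$-th one. Hence $Q$ is closed. But $v_\lambda\in Y\setminus i_X(Q)$ is a limit point of $i_X(Q)$, so $i_X$ is not an embedding.

If $X$ is cellular and $Y$ is closed, then $\frac12\cdot L_\lambda$ is closed in the sphere of radius $\frac12$. Thus $L_\lambda$ is compact, and so is its closed subset $\varphi_\lambda^{-1}(v_\mu)$ for $\mu<\lambda$.
\end{proof}

When the parameter spaces are compact, we identify $BC(X)$ with $Y$.

\section{Deformation Retractions}\label{sec:retract}

\subsection{Extending Cylindrical Maps}

For a fixed $\lambda$, enumerate $\Lambda_{<\lambda}$ as $\mu_1,\dots,\mu_m$ in such a way that each $\Gamma_j=\{\mu_1,\dots,\mu_j\}$ is a lower set.

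\begin{lemma}\label{AR}
If $X$ is equicontinuous and its parameter spaces are locally contractible, then each $K_\lambda$ is an AR.
\end{lemma}

\begin{proof}
We use the following observation. Let $A$ be closed in $B$, let $A$ and $B\setminus A$ be locally contractible, and suppose that a neighborhood of $A$ deforms into $A$ relative to $A$. Then $B$ is locally contractible. Indeed, the deformation fixes each $a\in A$. So it carries a small enough neighborhood of $a$, within any prescribed neighborhood, into any prescribed neighborhood of $a$ in $A$.

We prove by induction that $K_\lambda$ is locally contractible. Filter $L_\lambda$ by the closed subsets $L^j=L_\lambda\cap\varphi_\lambda^{-1}(X_{\Gamma_j})$, and write $\mu=\mu_j$. The difference
\[
 L^j\setminus L^{j-1}\cong P_{\mu,\lambda}\times(K_\mu\setminus L_\mu)
\]
is locally contractible. On $S=((Y\cap X_{\Gamma_j})\setminus\{v_\mu\})\times I$, put
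\[
 F_\mu(x,t)=\bigl(1-t+t/|x|\bigr)\cdot x,\qquad F_\nu(x,t)=x\quad(\nu\in\Gamma_{j-1}).
\]
These maps satisfy \eqref{natural}, because $\mu$ is maximal in $\Gamma_j$ and $F_\mu$ fixes $L_\mu$. By Lemma \ref{gluing}, they give a strong deformation retraction of the open subset $L^j\setminus\varphi_\lambda^{-1}(v_\mu)$ of $L^j$ onto $L^{j-1}$. The observation now shows successively that all $L^j$, and hence $L_\lambda$, are locally contractible.

Finally $K_\lambda\setminus\{0\}\cong L_\lambda\times(0,1]$, and $K_\lambda$ contracts to $0$ relative to $0$. Thus $K_\lambda$ is locally contractible and contractible, hence an AR.
\end{proof}

In what follows $Z$ denotes either $X$ or $Y$, and $Z_\lambda=\varphi_\lambda^{-1}(Z)$ denotes $D_\lambda$ or $K_\lambda$ accordingly. A cylindrical map \emph{has values in $Z$} if each $F_\lambda$ has values in $Z_\lambda$.

\begin{proposition}\label{extension}
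Suppose that $X$ is equicontinuous and its parameter spaces are locally contractible. Let $S'\subset S\subset X\times I$, with $S'$ closed in $S$. Every cylindrical map on $S'$ with values in $Z$ extends to a cylindrical map on $S$ with values in $Z$. A stratum-preserving map has a stratum-preserving extension.
\end{proposition}

\begin{proof}
Suppose that $F_\mu$ has been constructed for all $\mu<\lambda$. Lemma \ref{gluing}, applied to $S\cap(\partial e_\lambda\times I)$, defines a continuous map $S_\lambda\cap(\partial D_\lambda\times I)\to Z_\lambda$. By \eqref{natural}, it agrees with the given map on $S'_\lambda$ where both are defined. We obtain a map on the closed subset
\[
 A=S'_\lambda\cup\bigl(S_\lambda\cap(\partial D_\lambda\times I)\bigr)
\]
of the metric space $S_\lambda$. As $Z_\lambda$ is an AR, this map extends to $F':S_\lambda\to Z_\lambda$.

Choose a continuous $u:S_\lambda\to I$ with $u^{-1}(1)=A$, and put $F_\lambda=u\cdot F'$. Since $Z_\lambda$ is an aster, $F_\lambda$ has values in $Z_\lambda$. It sends every point outside $A$ into $\Int D_\lambda$, which gives the last assertion.
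\end{proof}

\subsection{The Deformation Theorem}

\begin{theorem}\label{retract}
The following conditions are equivalent.
\begin{enumerate}
\item $i_X$ embeds $BC(X)$ as a strong deformation retract of $X$.
\item $i_X$ embeds $BC(X)$ as a neighborhood retract of $X$.
\item All parameter spaces are compact and locally contractible.
\end{enumerate}
When they hold, the deformation can be taken to be induced by a stratum-preserving cylindrical map.
\end{theorem}

\begin{proof}
Clearly 1 implies 2. Assume 2. The parameter spaces are compact by Proposition \ref{embedding}. Let $r:U\to Y$ be a retraction of an open neighborhood. For $\mu<\lambda$, the set
\[
 V=\{x\in U\cap e_\lambda\mid t_\mu(r(x))>0,\ t_\lambda(r(x))>0\}
\]
is open in $e_\lambda$, hence is an ANR. The map $P_{\mu,\lambda}\to V$ given by $p\mapsto\varphi_\lambda(\frac12\cdot p0_\mu)$ has the left inverse $\theta_{\mu,\lambda}\circ r$. Thus $P_{\mu,\lambda}$ is a retract of an ANR, and 3 follows.

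Assume 3. Then $X$ is equicontinuous and $Y$ is closed. By Proposition \ref{extension} with $Z=Y$, the identity on $Y\times\{0\}$ extends over $X\times\{0\}$. This gives stratum-preserving retractions $r_\lambda:D_\lambda\to K_\lambda$ satisfying \eqref{natural}. On the closed set
\[
 S'=(X\times\{0,1\})\cup(Y\times I),
\]
define $F_\lambda(x,1)=r_\lambda(x)$, and $F_\lambda(x,t)=x$ if $t=0$ or $x\in K_\lambda$. Apply Proposition \ref{extension} again, with $Z=X$ and $S=X\times I$. The extension induces the required deformation.
\end{proof}

\begin{corollary}
The parameter spaces of a cylindrically normal CW complex are compact ANRs.
\end{corollary}

\begin{proof}
Here all $D_\lambda$ are closed disks. The fibers of $\varphi_\lambda$ are therefore compact, and $K_\lambda=D_\lambda$ by induction. Hence $i_X$ is a homeomorphism, and condition 1 holds.
\end{proof}

\subsection{Naturality and Group Actions}

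\begin{remark}\label{naturality}
A deformation as in Theorem \ref{retract} on a closed union of cells $X_\Gamma$ extends to one on $X$. One only adds $X_\Gamma\times\{0\}$ and $X_\Gamma\times I$ to the two closed sets in the proof.

Naturality for \emph{all} strict morphisms is impossible, even for the single cell $X=(-1,1)$. Every PL homeomorphism fixing $0$ is a strict automorphism. A deformation $H$ commuting with all of them satisfies $H(x,t)\in\{0,x\}$, so it cannot move $x\ne0$ to $0$.
\end{remark}

For isometric actions of finite groups there is again an exact criterion.

\begin{proposition}\label{equivariant}
Let $X$ be cellular. Let a finite group $G$ act on $X$ and its cylindrical structure, the maps $D_\lambda\to D_{g\lambda}$ being restrictions of linear isometries. Then $i_X$ embeds $BC(X)$ as an equivariant strong deformation retract if and only if each $P_{\mu,\lambda}$ is compact and $P_{\mu,\lambda}^H$ is locally contractible for every subgroup $H$ fixing $\mu$ and $\lambda$.
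\end{proposition}

\begin{proof}
For necessity, take $r$ equivariant in the proof of Theorem \ref{retract}. Then $P_{\mu,\lambda}^H$ is a retract of $V^H$, an open subset of the open disk $e_\lambda^H$.

For sufficiency, let $H$ be a subgroup of the stabilizer $G_\lambda$. A point $px$ with $x\in\Int D_\mu$ is fixed by $H$ exactly when $\mu$, $p$, and $x$ are. The proof of Lemma \ref{AR} therefore restricts to fixed sets, and shows that $K_\lambda^H$ is locally contractible. By Theorem \ref{jaworowski}, there is a $G_\lambda$-retraction onto $K_\lambda$ of an invariant open neighborhood in the ambient $\R^d$. Multiplying it by an invariant cutoff function gives a $G_\lambda$-retraction $\R^d\to K_\lambda$.

Now carry out the proof of Proposition \ref{extension} for one $\lambda$ in each orbit, with $u$ invariant. Average $F'$ over $G_\lambda$, using the convexity of $D_\lambda$. If $Z=Y$, compose the average with this retraction. Transport the result to the other cells of the orbit. Both extensions in the proof of Theorem \ref{retract} are then equivariant.
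\end{proof}

\section{The Homotopy Type of the Barycentric Subdivision}\label{sec:homotopy}

\subsection{Shape Equivalences}

\begin{theorem}\label{shape}
If the parameter spaces are compact, then $i_X^*:[X,T]\to[BC(X),T]$ is bijective for every ANR $T$, and hence for every CW complex $T$.
\end{theorem}

\begin{proof}
Call a closed pair $(B,A)$ \emph{trivial} if, for every ANR $T$, all maps $A\to T$ extend over $B$ and all maps $(A\times I)\cup(B\times\partial I)\to T$ extend over $B\times I$. Trivial pairs are stable under pushouts and compositions. They are also stable under products with a compact metric space $P$, since $\Map(P,T)$ is an ANR.

Put $A_\lambda=\partial D_\lambda\cup K_\lambda$. We prove by induction that $(D_\lambda,A_\lambda)$ is trivial. Let $B^j=L_\lambda\cup\varphi_\lambda^{-1}(X_{\Gamma_j})$ and $\mu=\mu_j$. The map $b_{\mu,\lambda}$ is closed by Corollary \ref{perfect}. So $B^j$ is obtained from $B^{j-1}$ by attaching $P_{\mu,\lambda}\times D_\mu$ along $P_{\mu,\lambda}\times A_\mu$. Consequently $(\partial D_\lambda,L_\lambda)$ is trivial.

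Let $f:A_\lambda\to T$ be a map. As $K_\lambda$ is closed and contractible, homotopy extension allows us to assume that $f$ is constant on $K_\lambda$. Then $f|_{\partial D_\lambda}$ is homotopic to this constant relative to $L_\lambda$. Thus $f$ is null-homotopic, and extends over $D_\lambda$ by homotopy extension.

Next let $f:(A_\lambda\times I)\cup(D_\lambda\times\partial I)\to T$ be a map. We may similarly assume that it is constant on each of the two copies of $D_\lambda$. Its adjoint maps $A_\lambda$ to the ANR of paths in $T$ with fixed end points. This adjoint extends over $D_\lambda$ by the previous paragraph, which completes the induction.

Extending over one cell after another and using the weak topology, we conclude that $(X,Y)$ is trivial. The two extension properties give the surjectivity and the injectivity of $i_X^*$.
\end{proof}

\subsection{Stratum-Preserving Homotopy Equivalences}

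In this subsection the parameter spaces are compact. The strata of $Z$ are the contractible spaces $Z\cap e_\lambda$. A map or a homotopy is \emph{stratum-preserving} if it preserves the index $\lambda$ of every point.

\begin{theorem}\label{stratified}
Suppose that the parameter spaces are compact. Then $Y\hookrightarrow X$ is a stratum-preserving homotopy equivalence if and only if every parameter space has the homotopy type of a CW complex.
\end{theorem}

We need three lemmas, in which the parameter spaces are assumed to have the homotopy types of CW complexes. Fix $\mu<\lambda$ and write
\[
 P=P_{\mu,\lambda},\quad E=Z\cap e_\mu,\quad O=Z\cap e_\lambda,\quad M=\varphi_\lambda^{-1}(E\cup O).
\]
Then $M$ is an aster, and we identify $\Int M$ with $O$ and $\partial M$ with $P\times E$. The restriction $\varphi:M\to E\cup O$ of $\varphi_\lambda$ is a perfect map of metrizable spaces.

\begin{lemma}\label{collar}
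There are an open neighborhood $N$ of $\partial M$ in $M$ and a homotopy $\rho_t:N\to M$ such that $\rho_0$ is the inclusion, $\rho_1(N)\subset\partial M$, and $\varphi\rho_t=\varphi$ on $\partial M$ for all $t$.
\end{lemma}

\begin{proof}
For $Z=Y$, take $N=M\cap\{t_\mu>0\}$. Let $\rho_t$ multiply the coordinates $t_\alpha$ with $\alpha>\mu$ by $1-t$, and then normalize the sum of all coordinates to $1$. This is continuous, because the maps $z_{\bm e}$ present $K_\lambda$ as a quotient of a compact space.

For $Z=X$, choose an ANR $T$ and maps $f:P\to T$ and $g:T\to P$ with a homotopy $h:1\simeq gf$. Since $T\times E$ is an ANR, $f\times1:\partial M\to T\times E$ extends over an open neighborhood $N$. Let $\rho_1$ be this extension followed by $g\times1$. Together with the inclusion and $h\times1$, it defines $\rho$ on the closed subset $(N\times\partial I)\cup(\partial M\times I)$ of $N\times I$. Extend to a map into the AR $D_\lambda$, and multiply by a function $N\times I\to I$ which equals $1$ exactly on that subset. The result has values in $M$.
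\end{proof}

See Appendix \ref{app:strat} for the terminology of the next lemma.

\begin{lemma}\label{links}
The stratum $E$ is tame in $E\cup O$. The evaluation $\mathcal H=\holink(E\cup O,E)\to E$ is a Hurewicz fibration. The map
\[
 J:P\times E=\partial M\longrightarrow\mathcal H,\qquad J(y)(u)=\varphi((1-u)\cdot y),
\]
is a homotopy equivalence.
\end{lemma}

\begin{proof}
The homotopy $\bigl(1-t(1-t)(1-|x|)\bigr)\cdot\rho_t(x)$ descends to the open set $\varphi(N)$ and proves tameness. Let $\bar\rho:\varphi(N)\to E$ be the retraction at its end. By a partition of unity on the metrizable space $\mathcal H$, choose a continuous $a:\mathcal H\to(0,1)$ with $\omega([0,a(\omega)])\subset\varphi(N)$ for all $\omega$.

Let $\omega\in\mathcal H$, let $\gamma$ be a path in $E$ starting at $\omega(0)$, and let $0<s\le1$. Put $c=sa(\omega)$ and $y=\omega(c)\in N\cap\Int M$. Then $\rho_1(y)=(p,\bar\rho\omega(c))$ for some $p\in P$. Let $\beta$ be the concatenation of the three paths
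\[
 u\mapsto(p,\gamma(s(1-u))),\qquad u\mapsto(p,\bar\rho\omega(cu)),\qquad u\mapsto\rho_{1-u}(y)
\]
in $M$. Put $\beta'(u)=(1-su(1-u))\cdot\beta(u)$. This path runs from $(p,\gamma(s))$ to $y$ and lies in $\Int M$ for $u>0$. Define $\Omega(\omega,\gamma,s)\in\mathcal H$ by
\[
 \Omega(\omega,\gamma,s)(u)=\begin{cases}\varphi\beta'(u/c),&u\le c,\\ \omega(u),&u\ge c,\end{cases}
\]
and put $\Omega(\omega,\gamma,0)=\omega$.

Continuity is clear for $s>0$. Let $(\omega,\gamma,s)\to(\omega_0,\gamma_0,0)$ and put $x_0=\omega_0(0)$. The sets $\omega([0,c])$ and $\gamma([0,s])$ shrink to $x_0$. Since $\varphi$ is perfect, $y$ approaches the compact fiber $\varphi^{-1}(x_0)$. Every $\rho_t$ preserves this fiber, so the paths $\beta$ and $\beta'$ approach it uniformly. Hence $\varphi\beta'\to x_0$ uniformly, and $\Omega$ is continuous. As $\Omega(\omega,\gamma,s)(0)=\gamma(s)$, it is a lifting function for the evaluation.

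Let $\widetilde{\mathcal H}=\holink(M,\partial M)$. For constant $\gamma$, the map $\Omega$ is a homotopy from the identity of $\mathcal H$ to a map which lifts through $\varphi_*:\widetilde{\mathcal H}\to\mathcal H$. Moreover
\[
 \eta_s(u)=(1-su)\cdot\eta((1-s)u)
\]
deforms each $\eta\in\widetilde{\mathcal H}$, within $\widetilde{\mathcal H}$, to the radial path starting at $\eta(0)$. Thus $J$ has a right homotopy inverse.

A left homotopy inverse is $\omega\mapsto\rho_1(\omega(a(\omega)))$. Indeed, $\rho_1\bigl((1-sa(J(y)))\cdot y\bigr)$ connects its composite with $J$ to $\rho_1|_{\partial M}$, and $\rho_t$ connects the latter to the identity within $\partial M$.
\end{proof}

By this lemma and Corollary \ref{perfect}, both $X_\Gamma$ and $Y\cap X_\Gamma$ are homotopically stratified for every finite lower set $\Gamma$. The last lemma lets us pass to infinitely many cells.

\begin{lemma}\label{HEP}
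Let each of $U$ and $V$ be $\overline{e_\lambda}$ or $Y\cap\overline{e_\lambda}$, and let $\partial U$, $\partial V$ be their intersections with $\partial e_\lambda$. Put $W=U\times I^k$ and $W'=\partial U\times I^k$. Given a stratum-preserving map $f:W\to V$, every stratum-preserving homotopy $h$ of $f|_{W'}$ extends to a stratum-preserving homotopy of $f$.
\end{lemma}

\begin{proof}
We may assume $W'\ne\emptyset$. By Theorem \ref{hughes}, $W'$ is tame in $W$, say by a deformation $R_t:N\to W$. For $w\in N\setminus W'$, the path $\omega_w(u)=fR_{1-u}(w)$ belongs to $\holink(V,\partial V)$. The same theorem lifts the homotopy $h(R_1(w),s)$ to a continuous family $\omega_{w,s}\in\holink(V,\partial V)$ with $\omega_{w,0}=\omega_w$.

Choose metrics and put $\delta(w)=\min\{1,d(w,W')\}$. A partition of unity gives a continuous $\varepsilon:N\setminus W'\to(0,1]$ with $d\bigl(\omega_{w,s}(\varepsilon(w)),\omega_{w,s}(0)\bigr)<\delta(w)$ for all $s$. Define $F:N\times I\to V$ to be $h$ on $W'\times I$, and elsewhere by
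\[
 F(w,s)=\begin{cases}
 \omega_w\bigl(1-(1-\varepsilon(w))s/\delta(w)\bigr),&s\le\delta(w),\\
 \omega_{w,s-\delta(w)}(\varepsilon(w)),&s\ge\delta(w).
 \end{cases}
\]
As $w\to w_0\in W'$, the paths $\omega_w$ converge uniformly to $f(w_0)$. The value in the second line is within $\delta(w)$ of $h(R_1(w),s-\delta(w))$. Hence $F$ is continuous. It is stratum-preserving and starts at $f|_N$.

Finally choose $\chi:W\to I$ with support in $N$ and equal to $1$ on $W'$. Take $F(w,\chi(w)s)$ on $N$ and $f(w)$ outside $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stratified}]
Suppose first that $r:X\to Y$ is stratum-preserving and that $H$ is a stratum-preserving homotopy in $Y$ from the identity to $r|_Y$. Put $j_s(p)=\varphi_\lambda(s\cdot p0_\mu)$ for $p\in P_{\mu,\lambda}$. The map $j_1$ is constant at $v_\mu$, and $t_\mu>0$ on $H(\{v_\mu\}\times I)$. By compactness, there is $s\in(0,1)$ such that $t_\mu>0$ on $H(j_s(P_{\mu,\lambda})\times I)$. Also $t_\lambda>0$ there, because this set lies in $e_\lambda$. Thus $\theta_{\mu,\lambda}H(j_s(p),t)$ is a homotopy from the identity of $P_{\mu,\lambda}$ to a map which factors through the ANR $\{x\in e_\lambda\mid t_\mu(r(x))>0\}$. Hence $P_{\mu,\lambda}$ has the homotopy type of a CW complex.

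Conversely, suppose that all parameter spaces have this property. The inclusion $Y\hookrightarrow X$ is a homotopy equivalence on strata, as these are contractible. It commutes with the maps $J$ of Lemma \ref{links}, so it is also a homotopy equivalence on homotopy links. By Theorem \ref{miller}, it is a stratum-preserving homotopy equivalence over $X_\Gamma$ for each finite lower set $\Gamma$.

For the rest of the proof, all maps and homotopies are stratum-preserving. Let $f:A\to B$, where $\{A,B\}=\{X,Y\}$, be a homotopy equivalence over each finite $X_\Gamma$. We claim that $f$ has a \emph{homotopy section}, i.e.\ a pair $(g,H)$ of a map $g:B\to A$ and a homotopy $H:fg\simeq1$.

Over a finite $X_\Gamma$, homotopy sections exist and any two are joined by a one-parameter family. Indeed, they are the points of a homotopy fiber of the map $f_*$ between the Kan complexes of stratum-preserving maps, and $f_*$ is a homotopy equivalence.

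Suppose inductively that $(g,H)$ has been constructed over $\partial e_\lambda$. Choose a homotopy section $(g',H')$ over $\overline{e_\lambda}$, and a family $(g_s,H_s)$ over $\partial e_\lambda$ from its restriction to $(g,H)$. Lemma \ref{HEP} with $k=0$ extends $g_s$ to a homotopy of $g'$. The same lemma with $k=1$ then extends $H_s$ to a family starting at $H'$ with ends $fg_s$ and $1$, because
\[
 \bigl(I^2,(I\times\{0\})\cup(\partial I\times I)\bigr)\cong(I^2,I\times\{0\}).
\]
At $s=1$ we obtain an extension of $(g,H)$ over $\overline{e_\lambda}$. The claim follows from the weak topology.

Applying the claim to $i_X$ gives $g$ with $i_Xg\simeq1$. This $g$ is a homotopy equivalence over each finite $X_\Gamma$, so there is $i'$ with $gi'\simeq1$. Then $i_X\simeq i_Xgi'\simeq i'$, and hence $gi_X\simeq1$.
\end{proof}

\subsection{Noncompact Parameter Spaces}

Without compactness, the topology of $BC(X)$ is finer than that of $Y$. We compare them by discarding small barycentric coordinates, a device familiar from the theory of partitions of unity \cite{tD}.

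Normal forms define coordinates $t_\alpha$ and $\theta_{\alpha,\beta}$ on $K_\lambda$. For $\beta<\lambda$ the domain of $\theta_{\alpha,\beta}$ is $\{t_\alpha t_\beta>0\}$, while $\theta_{\alpha,\lambda}$ is defined on all of $\{t_\alpha>0\}$. We put $\theta_{\alpha,\alpha}=1$.

\begin{lemma}\label{coordinates}
If $X$ is equicontinuous, these coordinates are continuous for the Euclidean topology of $K_\lambda$.
\end{lemma}

\begin{proof}
Use induction on $\lambda$ and first consider $L_\lambda$. The coordinates $t_\alpha$ and $\theta_{\alpha,\beta}$ with $\beta<\lambda$ depend only on the image of a point in $Y$. Their continuity therefore follows from Lemma \ref{sequence} and the inductive hypothesis.

For the remaining ones we have $\theta_{\alpha,\lambda}(px)=p\,\theta_{\alpha,\mu}(x)$. Apply Lemma \ref{gluing} over the subset $\{t_\alpha>0\}$ of $Y\cap\partial e_\lambda$, to the maps $F_\mu(x,t)=\theta_{\alpha,\mu}(x)0_\alpha$. It shows that $y\mapsto\theta_{\alpha,\lambda}(y)0_\alpha$ is continuous, and hence so is $\theta_{\alpha,\lambda}$.

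For $y\in L_\lambda$ and $\alpha<\lambda$ we have $t_\lambda(s\cdot y)=1-s$ and $t_\alpha(s\cdot y)=st_\alpha(y)$, and the $\theta$'s are independent of $s>0$. This gives continuity on $K_\lambda$.
\end{proof}

\begin{theorem}\label{noncompact}
If $X$ is equicontinuous and its parameter spaces are locally contractible, then $i_X$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
For a point $\bm t$ of a simplex, put $\tau_j=\max\{0,2t_j-\max_it_i\}$ and $\sigma(\bm t)_j=\tau_j/\sum_i\tau_i$. These maps commute with the face inclusions. They induce a self-map $\sigma$ of $BC(X)$, which is homotopic to the identity by linear interpolation. They also induce functions
\[
 \sigma_\lambda:K_\lambda\to K_\lambda,\qquad s_\lambda:K_\lambda\to BC(X),
\]
sending $z_{\bm e}(\bm p;\bm t)$ to $z_{\bm e}(\bm p;\sigma(\bm t))$ and to $[\bm p;\sigma(\bm t)]$, respectively. We have
\[
 \sigma_\lambda(px)=p\sigma_\mu(x),\qquad s_\lambda(px)=s_\mu(x),\qquad i_Xs_\lambda=\varphi_\lambda\sigma_\lambda.
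\]

To see that $\sigma_\lambda$ and $s_\lambda$ are continuous, let $\bm e$ be the chain in the normal form of $x_0\in K_\lambda$. Near $x_0$, the $\theta$'s between members of $\bm e$ are defined, and $\tau_\alpha$ vanishes for every $\alpha\notin\bm e$. By Lemma \ref{coordinates}, both functions factor near $x_0$ through a continuous map to $P_{\bm e}\times\Delta^k$.

Proposition \ref{extension} with $S'=\emptyset$ gives maps $r_\lambda:D_\lambda\to K_\lambda$ satisfying \eqref{natural}. Define $f:X\to BC(X)$ by $f\varphi_\lambda=s_\lambda r_\lambda$. The composite $i_Xf$ is induced by the cylindrical map $(\sigma_\lambda r_\lambda)$. It is homotopic to the identity by Proposition \ref{extension}, applied with $Z=X$ to $X\times\partial I\subset X\times I$.

The same proposition, applied with $Z=Y$ to $Y\times\partial I\subset Y\times I$, gives homotopies $F_\lambda:K_\lambda\times I\to K_\lambda$ from $r_\lambda|_{K_\lambda}$ to the identity which satisfy \eqref{natural}. The formula
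\[
 ([\bm p;\bm t],u)\longmapsto s_{\lambda_k}F_{\lambda_k}(z_{\bm e}(\bm p;\bm t),u)
\]
respects the face relations, and defines a homotopy from $fi_X$ to $\sigma\simeq1$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{twocells}
Let $P$ be a nonempty compact connected subset of $\R^m\subset\R^{m+2}\subset S^{m+2}$. Its complement is connected and dense, so $P$ and its complement form a normal stratification of the sphere. Hence
\[
 X_P=(\Int D^{m+3}\cup P)/P=e^0\cup e^{m+3}
\]
is a cylindrically normal cellular stratified space with parameter space $P$. Its classifying space is the unreduced suspension $\Sigma P$.
\begin{enumerate}
\item Let $P$ be a closed manifold which admits no triangulation, such as the $E_8$-manifold. This cylindrical structure is not polyhedral, yet $\Sigma P$ is a strong deformation retract of $X_P$.
\item Let $P$ be the cone on $\{0\}\cup\{1/n\mid n\ge1\}$. Then $i_{X_P}$ is a stratum-preserving homotopy equivalence, but its image is not a retract.
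\item Let $P$ be the Warsaw circle. Then $i_{X_P}$ is a shape equivalence, but not a weak homotopy equivalence.
\end{enumerate}
To verify the last assertion, recall that the Warsaw circle has trivial reduced singular homology, so that $H_2(\Sigma P)=0$. It has a basis of neighborhoods $N_1\supset N_2\supset\cdots$ in the sphere which are homotopy equivalent to $S^1$, the inclusions being homotopy equivalences. We may assume $\overline{N_2}\subset N_1$. Choose a homotopy equivalence $u:N_1\to S^1$, and a cutoff function $\chi$ supported in $N_1$ and equal to $1$ on $N_2$. Concatenating homotopies gives a continuous family of loops $\gamma_s$ in $N_2$, $0\le s<1$, which approach $P$ uniformly as $s\to1$ and for which $u\gamma_s$ has degree one. With $\varphi$ the characteristic map of the top cell, the formulas
\[
 [z,s]\longmapsto\varphi(s\cdot\gamma_s(z)),\qquad \varphi(s\cdot y)\longmapsto[u(y),s\chi(y)]\quad(|y|=1)
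\]
extend to maps $\Sigma S^1\to X_P\to\Sigma S^1$. Their composite has degree one, so $H_2(X_P)\ne0$.
\end{example}

\begin{example}\label{arc}
Let $P\subset S^1$ be an open semicircle and put $X=(\Int D^2\cup P)/P$. This space is polyhedral in the sense of \cite{T}: replace $D^2$ by a triangle with $P$ as an open edge. By Proposition \ref{embedding}, $i_X$ is not an embedding. Its image is not closed, so it is not a retract. Nevertheless $i_X$ is a homotopy equivalence by Theorem \ref{noncompact}.
\end{example}

\begin{example}\label{hyperbola}
Let $a$ be the point $u=0$, $v=1$ of the $(u,v)$-plane, and put
\[
 A=\{(u,v)\mid 0<u<1,\ v\ge0,\ uv<1\}\cup\{a\}\subset\R^2\subset S^2.
\]
This is a union of three cells of a finite regular cell decomposition of $S^2$. Attach $D_3=\Int D^3\cup A$ to $[0,1)=e^0\cup e^1$ by the map $(u,v)\mapsto uv$ on $A$. The result $X=e^0\cup e^1\cup e^3$ has a cylindrical structure in which $D_1$ is identified with $[0,1)$, $P_{0,1}$ is a point, and
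\[
 P_{1,3}=\{p\mid 0<p<1\},\qquad b_{1,3}(p,s)=(p,s/p),\qquad P_{0,3}=(P_{1,3}\times\{0\})\amalg\{a\}.
\]
The set $A$ is locally contractible and star-shaped about $a$. It is therefore an AR, and a strong deformation retract of $D_3$. Hence $X$ is contractible.

On the other hand, the isolated morphism $a$ is not a composite. It contributes to $BC(X)$ a free edge joining two points of a path-connected subspace, so $H_1(BC(X))\ne0$. Thus equicontinuity cannot be omitted from Theorem \ref{noncompact}.
\end{example}

\begin{example}
For stellar cells, some condition on the domains is unavoidable. Let $x_n\to x$ be distinct points of $S^1$, and let $X$ be the aster $[0,x]\cup\bigcup_n[0,x_n)$, with cells $\{x\}$ and $\Int X$. The parameter space is a point and $Y=[0,x]$. A strong deformation retraction would keep the tracks of points near $x$ close to $x$. But every path from another ray to $Y$ passes through $0$.
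\end{example}

\appendix

\section{Generalities on Retracts}\label{app:anr}

A space is \emph{locally contractible} if each neighborhood of a point contains a smaller one whose inclusion is null-homotopic. ARs and ANRs are taken in the class of metrizable spaces. We use the following standard facts \cite{Hu,Sak}.
\begin{itemize}
\item A map from a closed subset of a metrizable space to an ANR extends over a neighborhood. If the target is an AR, it extends over the whole space. The ARs are the contractible ANRs.
\item A subset of a Euclidean space is an ANR if and only if it is locally contractible.
\item Open subsets, retracts, and finite products of ANRs are ANRs. If $T$ is an ANR, so are $\Map(P,T)$ for compact metric $P$ and the space of paths in $T$ with given end points.
\item Closed pairs of metrizable spaces have the homotopy extension property for maps to ANRs.
\item A space has the homotopy type of a CW complex if and only if it has the homotopy type of an ANR, if and only if it is homotopy dominated by an ANR.
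\end{itemize}

\begin{theorem}[Jaworowski \cite{J}]\label{jaworowski}
Let a finite group $G$ act orthogonally on $\R^d$, and let $K$ be a compact invariant subset. If $K^H$ is an ANR for every subgroup $H$, then $K$ is an equivariant retract of an invariant neighborhood.
\end{theorem}

\section{Homotopically Stratified Spaces}\label{app:strat}

A closed subset $A$ of a space $B$ is \emph{tame} if there are an open neighborhood $N$ of $A$ and a homotopy $R_t:N\to B$ relative to $A$ such that $R_0$ is the inclusion, $R_1(N)\subset A$, and $R_t(N\setminus A)\subset B\setminus A$ for $t<1$. The \emph{homotopy link} $\holink(B,A)$ is the space of paths $\omega:I\to B$ with $\omega^{-1}(A)=\{0\}$, with the compact-open topology. Its \emph{evaluation} is the map $\omega\mapsto\omega(0)$.

Let $B$ be a metrizable space partitioned into finitely many locally closed path-connected strata, the closure of each being a union of strata. Following Quinn \cite{Q}, we call $B$ \emph{homotopically stratified} if, for any two distinct strata with $E\subset\overline O$, the stratum $E$ is tame in $E\cup O$ and the evaluation $\holink(E\cup O,E)\to E$ is a Hurewicz fibration.

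\begin{theorem}[{Miller \cite[Theorem 6.3]{Mi}}]\label{miller}
Let $f$ be a stratum-preserving map between homotopically stratified spaces with the same poset of strata. If $f$ induces homotopy equivalences on all strata and on all the spaces $\holink(E\cup O,E)$, then $f$ is a stratum-preserving homotopy equivalence.
\end{theorem}

\begin{theorem}[{Hughes \cite[\S6]{Hug}}]\label{hughes}
Let $B$ be homotopically stratified and let $A$ be the complement of an open stratum. Then $A$ is tame in $B$. The evaluation $\holink(B,A)\to A$ has the homotopy lifting property for all homotopies each of whose tracks lies in a single stratum.
\end{theorem}

\end{document}
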